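\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\dig}{\mathsf{dig}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bu}{\bullet}

\title{Sharp Bounds for the Pettie--Tardos Acyclic 0--1 Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a 0--1 pattern $P$, let $\Ex(P,n)$ be the largest number of 1s in an $n\times n$ 0--1 matrix avoiding $P$. Pettie and Tardos introduced acyclic patterns $X_t$ for which this function lies between $\Omega(n(\log n/\log\log n)^t)$ and $O(n\log^{4t-3}n)$. Their later work on alternating patterns raises the exponent in the lower bound to $2t-1$.

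We determine $\Ex(X_t,n)$ up to a constant factor for every $t\ge2$. It is $\Theta(n(\log n/\log\log n)^{e_t})$ for an explicit rational number $e_t$ strictly between $2t-1$ and $4t-3$. The first values are $e_2=4$, $e_3=6$ and $e_4=457/55$, and $e_t/t$ tends to $(26-\sqrt{51})/8\approx2.357$. To our knowledge, these are the first patterns shown to have a polylogarithmic factor whose exponent is not an integer.
\end{abstract}

\section{Introduction}

Extremal problems on 0--1 matrices are the ordered counterpart of bipartite Tur\'an problems. They have been used to count unit distances in convex polygons~\cite{Furedi90}, to analyze data structures~\cite{Pettie10}, and to prove the Stanley--Wilf conjecture~\cite{MarcusT04}. A matrix $A$ \emph{contains} a pattern $P$ if $P$ results from $A$ by deleting rows and columns and changing 1s to 0s; otherwise $A$ \emph{avoids} $P$. We write $\|A\|_1$ for the number of 1s in $A$, and $\Ex(P,n)$ for the maximum of $\|A\|_1$ over $n\times n$ matrices avoiding $P$. A pattern is \emph{acyclic} if it is the bipartite adjacency matrix of a forest.

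F\"uredi and Hajnal~\cite{FurediH92} asked whether all acyclic patterns have extremal function $O(n\log n)$, and Pettie~\cite{Pettie11} showed that they do not. Pettie and Tardos~\cite{PettieT24} then showed that no fixed power of $\log n$ is enough. They used the following $2t\times(2t+1)$ pattern $X_t$. The top row has 1s in the even columns and the last column. The bottom row has 1s in the odd columns. The other rows, read from the top, have a single 1, alternately in the last and the second column.
\[
X_2=\begin{pmatrix}
&\bu&&\bu&\bu\\
&&&&\bu\\
&\bu&&&\\
\bu&&\bu&&\bu
\end{pmatrix}
\qquad\qquad
X_3=\begin{pmatrix}
&\bu&&\bu&&\bu&\bu\\
&&&&&&\bu\\
&\bu&&&&&\\
&&&&&&\bu\\
&\bu&&&&&\\
\bu&&\bu&&\bu&&\bu
\end{pmatrix}
\]
Their main theorem places $\Ex(X_t,n)$ between $\Omega(n(\log n/\log\log n)^t)$ and $O(n\log^{4t-3}n)$. The upper bound comes from a reduction of Pach and Tardos~\cite{PachT06}.

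The worst case over all acyclic patterns is now much better understood. Pettie and Tardos~\cite{PettieT25} found acyclic patterns with extremal function $n2^{\Omega(\sqrt{\log n})}$. Gishboliner and Li~\cite{GishbolinerL26}, after partial results in~\cite{KorandiTTW19}, proved the upper bound $n^{1+O(1/\log\log n)}$ for every acyclic pattern.

Sharp bounds in the polylogarithmic range remain scarce. The closest earlier result is also in~\cite{PettieT25}: for $s\ge2$, the two-row pattern consisting of a full column followed by $s+1$ alternating 1s has extremal function $\Theta(n(\log n/\log\log n)^s)$. The top and bottom rows of $X_t$ form a reflection of this pattern with $s=2t-1$, so the best previous bounds were
\[
\Omega\bigl(n(\log n/\log\log n)^{2t-1}\bigr)\le\Ex(X_t,n)\le O(n\log^{4t-3}n).
\]
Geneson and Pettie~\cite{GenesonP26} recently listed the known sharp bounds of order $n^{1+o(1)}$, and added $\Theta(n\log n/\log\log n)$ to them. Every polylogarithmic factor in their list has an integer exponent.

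\subsection{New Result}

We close the gap for every $t$. Neither of the previous bounds is tight.

\begin{theorem}\label{thm:main}
For every $t\ge2$,
\[
\Ex(X_t,n)=\Theta\left(n\left(\frac{\log n}{\log\log n}\right)^{e_t}\right),
\]
where
\[
e_t=2t-1+\max\left\{1,\ \max_{w\in\{1,\dots,2t-2\}}\frac{(2t-1-w)(8w-2t+2)}{2t-1+16w}\right\}.
\]
\end{theorem}

The sequence $e_2,e_3,\dots$ begins $4,\ 6,\ \frac{457}{55},\ \frac{203}{19},\ \frac{979}{75}$. It satisfies $e_t=\frac{26-\sqrt{51}}{8}t+c_0+O(1/t)$ for a constant $c_0$, so its fractional parts are dense in $[0,1]$.

The proof uses several earlier ideas. As in~\cite{PettieT24}, our matrices are indexed by lexicographically ordered vectors and defined by sparse offsets. The alternating offsets that control pairs of rows are taken from~\cite{PettieT25}, and so is the general plan of attaching signatures to 1s in the upper bound. The first step of the upper bound adapts the divide-and-conquer reductions of~\cite{PachT06}. Our rulers are relatives of the tuples that stab interval chains in~\cite{AlonKNSS08}, which Geneson~\cite{Geneson14} connected to forbidden alternations. Bounding alternation by counting roots of polynomials goes back to Davenport and Schinzel~\cite{DavenportS65}. The new ingredients are a polynomial code laid out on a forest, and an extremal problem on trees which shows that this code is optimal.

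\subsection{Organization}

Section~\ref{sect:construction} builds the matrices, and Section~\ref{sect:forbidden} shows that they avoid $X_t$. Section~\ref{sect:trees} solves the problem on trees. Section~\ref{sect:upper} derives the upper bound from it and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sect:conclusion} lists some open problems.

\section{A Construction of 0--1 Matrices}\label{sect:construction}

Throughout, $t$ is fixed and implicit constants may depend on it. Logarithms are binary and $[k]=\{1,\dots,k\}$.

\subsection{Parameters}

Put $m=2t-2$. For $w\in[m]$ and an integer $h\ge0$, let
\[
\delta=m+1-w,\qquad
\lambda(w,h)=\frac{w2^h-m}{m+1+w(h-1)2^h},\qquad
\alpha(w,h)=\delta\,\lambda(w,h).
\]
Set $\alpha=\max\{1,\max_w\alpha(w,3)\}$ and $E=m+\alpha$, so that $e_t=E+1$. Call $w$ \emph{optimal} if $\alpha(w,3)=\alpha$.

\begin{lemma}\label{lem:numbers}
\begin{enumerate}
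\item If $t\le3$, then $\alpha(w,h)<1$ for all $w$ and $h$.
\item If $t\ge4$, then $\alpha>1$, and $\alpha(w,h)<\alpha$ whenever $h\ne3$.
\item If $t\ge4$ and $w$ is optimal, then $\frac14<\lambda(w,3)<\frac13$, $w\ge3$, and $4\le\delta<17w/7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=m+1=w+\delta$.

\underline{Part 1.} The inequality $\alpha(w,h)\ge1$ is equivalent to $w2^h(\delta-h+1)\ge\delta k+w$. As $2^h(\delta-h+1)\le2^\delta$, it implies $w(2^\delta-1)\ge\delta k$. This fails for all six pairs $(w,\delta)$ with $k\in\{3,5\}$.

\underline{Part 2.} Here $k\ge7$. For $h\ge2$, put $D=(h-1)2^h$, $z=k+Dw$ and $z_0=\sqrt{(D+1)k(hk-h+1)}$. Substitution gives
\begin{equation}\label{eq:alpha}
\alpha(w,h)=k\cdot\frac{\bigl(\sqrt{D+1}-\sqrt{h-(h-1)/k}\bigr)^2}{D(h-1)}-\frac{(z-z_0)^2}{D(h-1)z}.
\end{equation}
For $h=3$ we have $z_0^2=51(k-\frac13)^2-\frac{17}3>47^2$, and some $w\in[m]$ has $|z-z_0|\le8$. Therefore
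\[
\alpha\ge\frac{10k-1-z_0}{16}-\frac2{z_0-8}>\frac{10-\sqrt{51}}{16}\,k>0.178k>1.
\]
On the other hand, $\alpha(w,0)\le0$ and $\alpha(w,1)\le(k+1)^2/(8k)<0.178k$. The fraction multiplying $k$ in~\eqref{eq:alpha} decreases with $k$ and is less than $1/(h-1)$. It is thus below $0.178$ for $h\ge7$. Evaluation shows that it is also below $0.178$ for $h\in\{5,6\}$ at $k=7$, and for $h\in\{2,4\}$ at $k=17$. The table covers the remaining cases.
\[
\begin{array}{c|ccccc}
t&4&5&6&7&8\\\hline
\max_w\alpha(w,2)&30/23&48/29&2&96/41&126/47\\
\max_w\alpha(w,3)&72/55&32/19&154/75&224/93&102/37\\
\max_w\alpha(w,4)&130/103&8/5&304/155&360/157&550/207\\
\text{optimal }w&3&3&4&5&6
\end{array}
\]

\underline{Part 3.} Passing from $h$ to $h+1$ adds $w2^h$ to the numerator of $\lambda(w,h)$ and $(h+1)w2^h$ to its denominator. By Part~2, $\lambda(w,3)$ exceeds both $\lambda(w,2)$ and $\lambda(w,4)$, and hence $\frac14<\lambda(w,3)<\frac13$. This means $(5m+1)/16<w\le m/2$. The other claims follow from this if $m\ge12$, and from the table if $m\le10$.
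\end{proof}

Equation~\eqref{eq:alpha} also gives $\alpha=(10k-1-z_0)/16+O(1/k)$ with $z_0=\sqrt{51}(k-\frac13)+O(1/k)$. This is the asymptotic formula for $e_t$ stated above.

\subsection{A Polynomial Code}

The coordinates of our vectors are linearly ordered, and two vectors are compared at the \emph{highest} coordinate where they differ. Let $L$ be a large integer. We define linearly ordered sets $P$ and $V$ with
\[
|P|=\Theta(L^\alpha),\qquad |V|=\Theta(L^E),
\]
and vectors $g(p,v)$ for $p\in P$ and $v\in V$. These vectors will have $O(L)$ coordinates and nonnegative integer entries of size $L^{O(1)}$, and $g(p,v)$ will be strictly increasing in $v$.

If $t\le3$, let $P=[L]$ and $V=[L^{m+1}]$. The vector $g(p,v)\in\mathbb Z^L$ has $v$ in coordinate $p$ and is zero elsewhere.

If $t\ge4$, fix an optimal $w$, and put $\lambda=\lambda(w,3)$, $q=\lceil L^\lambda\rceil$ and $q'=\lceil L^{1-3\lambda}\rceil$. Draw $w$ complete binary trees side by side, each with 7 internal nodes and 8 leaves. Number the $15w$ nodes from left to right, each node coming between its two subtrees. Let $z_u$ be the number of $u$ if $u$ is internal, and that number plus $1/\pi$ if $u$ is a leaf. Let $s_u=(-1)^{w-j+1}$ for the nodes of the $j$th tree.

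Let $P$ consist of the polynomials $p_0+p_1z+\dots+p_{\delta-1}z^{\delta-1}$ with coefficients in $[q]$, where $p'<p$ if $p-p'$ has positive leading coefficient. Let $V$ consist of the functions that give each internal node a value in $[q]$ and each leaf a value in $[q']$. These sets have the required sizes, since $\delta\lambda=\alpha$ and $7w\lambda+8w(1-3\lambda)=m+\delta\lambda$.

Consider a leaf $u$ of the $j$th tree. Let $u_1,u_2,u_3$ be its ancestors, starting at the root, and let $\beta_i$ be 0 or 1 according as the path to $u$ turns left or right at $u_i$. Define
\[
\pos_u(p,v)=\bigl(j,\ \xi_1,\beta_1,\ \xi_2,\beta_2,\ \xi_3,\beta_3,\ v(u)\bigr),
\qquad\text{where }\xi_i=v(u_i)+s_u\,p(z_{u_i}).
\]
Only $O(q^3q')=O(L)$ strings arise in this way. They are the coordinates, in dictionary order. Since $z_u$ is transcendental, the numbers $s_up(z_u)$ for $p\in P$ are distinct; let $\val_u(p)\in[|P|]$ be the rank of $s_up(z_u)$ among them. The vector $g(p,v)$ has entry $\val_u(p)$ in coordinate $\pos_u(p,v)$ for each leaf $u$, and is zero elsewhere.

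For fixed $p$ and $v$, the strings $\pos_u(p,v)$ increase as $u$ moves to the right. Given $v\ne v'$, let $u$ be the rightmost leaf with $\pos_u(p,v)\ne\pos_u(p,v')$, and declare $v'<v$ if $\pos_u(p,v')<\pos_u(p,v)$. Neither $u$ nor this comparison depends on $p$. When $v'<v$,
\begin{equation}\label{eq:key}
\text{the highest nonzero entry of $g(p,v)-g(p,v')$ is $\val_u(p)$, in coordinate $\pos_u(p,v)$.}
\end{equation}
So this is a linear order on $V$, and $g(p,v)$ is strictly increasing in $v$.

\subsection{The Matrix}

A \emph{label} is a tuple $(\ell,p,i,v)\in[L]\times P\times[L]^m\times V$. Put $R=L|V|$. Let $r=r(\ell,v)\in[R]$ be the rank of $(\ell,v)$ in dictionary order, and let $\langle p\rangle\in[|P|]$ be the rank of $p$. Each label determines two vectors. The vector $\hat g$ is $g(p,v)$ with a new highest coordinate, whose entry is $\ell$. The vector $f$ has coordinates $[m+1]\times[L]$, in dictionary order, and is zero except for
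\[
f(m+1,\ell)=r|P|+\langle p\rangle,\qquad
f(j,i_j)=\begin{cases}r&\text{for odd }j\in[m],\\R+1-r&\text{for even }j\in[m].\end{cases}
\]
We call $\{j\}\times[L]$ the $j$th \emph{block} of coordinates.

Let $Z$ be a sufficiently large constant power of $L$. Let $x$ and $y$ range over vectors with entries in $[Z]$ that have the same coordinates as $\hat g$ and $f$, respectively. The rows of the matrix $A_t$ are the triples $(x,y,v)$, sorted by $x$. Its columns are the tuples $(y,x,p,i)$, sorted by $y$. Ties are broken arbitrarily. For each label $(\ell,p,i,v)$, row $(x,y,v)$ has a 1 with that label in column
\[
(y+f,\ x-\hat g,\ p,\ i),
\]
provided that this column exists. All other entries are 0.

The 1s in a row share $v$. They have distinct vectors $f$, and are ordered by $f$. The 1s in a column share $p$ and $i$. They have distinct ranks $r$, and are ordered by $r$.

\begin{lemma}\label{lem:density}
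Let $n_0$ be the larger dimension of $A_t$. Then $\log n_0=O(L\log L)$ and $\|A_t\|_1=\Omega(n_0L^{E+1})$.
\end{lemma}

\begin{proof}
There are $Z^{O(L)}$ pairs $(x,y)$. Both $|V|$ and $|P|L^m$ are $\Theta(L^E)$, so there are $\Theta(n_0)$ rows. Fix a label and choose $(x,y)$ at random. Each of the $O(L)$ entries of $y+f$ and $x-\hat g$ falls outside $[Z]$ with probability at most $L^{O(1)}/Z$, so the column exists with probability at least $1/2$. The average row therefore has at least $L^{m+1}|P|/2$ 1s.
\end{proof}

\section{Forbidden Substructures}\label{sect:forbidden}

In all host matrices, including $A_t$, we let rows increase \emph{from bottom to top}. An occurrence of $X_t$ in a matrix $A$ then amounts to rows $b<a$ and columns $c<d$ with $A(a,d)=A(a,c)=A(b,d)=1$ and the following properties.
\begin{description}
\item[(R)] There are columns $d>c_1>\dots>c_{m+1}=c$ with $A(a,c_j)=1$ for odd $j$ and $A(b,c_j)=1$ for even $j$.
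\item[(C)] There are rows $a>b_1>\dots>b_{m+1}=b$ with $A(b_j,d)=1$ for odd $j$ and $A(b_j,c)=1$ for even $j$.
\item[(F)] Row $b$ has a 1 to the left of column $c$.
\end{description}
The \emph{key} of a positive vector is the pair consisting of its highest nonzero coordinate and its entry there. A vector with a larger key, in dictionary order, is larger.

\begin{lemma}\label{lem:code}
Let $p'<p$ and $v_1,\dots,v_{m+1}<v$. Put $p^{(j)}=p$ for odd $j$ and $p^{(j)}=p'$ for even $j$. Then the vectors $g(p^{(j)},v)-g(p^{(j)},v_j)$, $j=1,\dots,m+1$, do not form a nondecreasing sequence.
\end{lemma}

\begin{proof}
If $t\le3$, the first vector is larger than the second. Let $t\ge4$. Call the pairs $(\pos_u(p,v),\val_u(p))$ the \emph{$p$-keys}, and define the $p'$-keys likewise. All these keys are distinct; list them in increasing order. By~\eqref{eq:key}, it suffices to show that the list has no subsequence of type $p,p',p,\dots,p$ and length $m+1$.

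Let $\psi=p-p'$. Call a node $u$ \emph{critical} if $\psi(z_u)\ne0$ and $\psi(z_{u'})=0$ for every proper ancestor $u'$. As $\psi$ has no transcendental root, every path from a root to a leaf contains exactly one critical node. Let $u_1,\dots,u_F$ be the critical nodes from left to right, and define the \emph{sign} of $u_j$ to be that of $s_{u_j}\psi(z_{u_j})$.

The keys of the leaves at or below $u_j$ share the part of the string that describes the path to $u_j$. They form a segment of the list, and these segments appear in the order of $j$. Within the segment of $u_j$, all $p'$-keys precede all $p$-keys if the sign is positive, and follow them if it is negative. Hence the type changes exactly $F+F'$ times along the list, where $F'$ counts the pairs $u_j,u_{j+1}$ of equal sign.

Now count the roots of $\psi$, with multiplicity, between $z_{u_j}$ and $z_{u_{j+1}}$. For $F-w$ values of $j$ the two nodes lie in one tree, and their lowest common ancestor supplies a root. If their signs are equal, the number of roots is even, so there is a second one. For the other values of $j$ the nodes lie in adjacent trees, and equal signs force $\psi$ to change sign. Altogether,
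\[
F-w+F'\le\deg\psi\le\delta-1,\qquad\text{so}\qquad F+F'\le m.
\]
The forbidden subsequence could exist only if $F+F'=m$ and the list ended in a $p$-key. But if $F+F'=m$, all roots of $\psi$ lie to the left of $z_{u_F}$. Then $\psi(z_{u_F})>0$ and $s_{u_F}=-1$, so the list ends in a $p'$-key.
\end{proof}

\begin{lemma}\label{lem:avoids}
$A_t$ does not contain $X_t$.
\end{lemma}

\begin{proof}
Suppose $a,b,c,d$ satisfy (R), (C) and (F). Write the labels of $(a,d)$, $(a,c)$ and $(b,d)$ as
\[
(\ell,p,i,v),\qquad(\ell',p',i',v),\qquad(\ell'',p,i,v''),
\]
and let $r=r(\ell,v)$ and $r''=r(\ell'',v'')$. From $b<a$ we get $r''<r$ and $\ell''\le\ell$. From $c<d$ we get $(\ell',p')\le(\ell,p)$ in dictionary order. We write $x(\cdot)$ and $y(\cdot)$ for the vectors in the name of a row or column.

\underline{Case 1: $(\ell',p')=(\ell,p)$.} The vectors $y$ of all columns from $c$ to $d$ agree in block $m+1$. So within these columns, the labels of the 1s of row $a$ differ only in their third component, and the same holds for row $b$. If row $a$ has a 1 in a column $\tilde c$ with $c\le\tilde c<d$, it follows that the key of $y(d)-y(\tilde c)$ is $((j,i_j),r)$ for an odd $j\in[m]$ or $((j,i_j),R+1-r)$ for an even $j\in[m]$. For row $b$, replace $r$ by $r''$. In increasing order, these $2m$ keys belong to the rows
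\[
b,a,\quad a,b,\quad b,a,\quad\dots,\quad a,b.
\]
This sequence has $m/2$ runs of $a$, whereas (R) requires $m/2+1$.

\underline{Case 2: $\ell'<\ell$, or $\ell''<\ell=\ell'$ and $p'<p$.} The vectors $y(d)-y(c)$ and $y(d)-y(b)$ vanish above coordinate $(m+1,\ell)$. Compare them at that coordinate. If $\ell'<\ell$, the first has entry $r|P|+\langle p\rangle$ and the second has entry at most $r''|P|+\langle p\rangle$. Otherwise the first has a positive entry and the second has entry 0. In both situations $y(b)>y(c)$. Every 1 of row $b$ lies in a column with $y>y(b)$, so (F) fails.

\underline{Case 3: $\ell''=\ell'=\ell$ and $p'<p$.} The vectors $x$ of all rows from $b$ to $a$ agree in the highest coordinate. So the labels of all 1s in (C) begin with $\ell$, and $x(a)-x(b_j)=g(p^{(j)},v)-g(p^{(j)},v_j)$ for some $v_j<v$. These vectors are nondecreasing in $j$, contrary to Lemma~\ref{lem:code}.
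\end{proof}

\section{An Extremal Problem on Trees}\label{sect:trees}

A \emph{shape} $T$ is a finite rooted tree in which each node $v$ has at most two children and carries a \emph{depth} $x(v)\in[0,1]$, no smaller than the depth of its parent. The \emph{length} $y_v$ is $x(v)$ minus the depth of the parent; for the root it is $x(v)$. A set $Q$ of nodes is \emph{closed} if it contains the ancestors of its members. We write $y(Q)=\sum_{v\in Q}y_v$ and define
\[
\len(T)=1+\sum_v(1-x(v)),\qquad
M(T)=\min\{y(Q): Q\text{ closed},\ |Q|=m\}.
\]
Here $M(T)=\infty$ if $T$ has fewer than $m$ nodes. In the upper bound, $L^{\len(T)}$ and $L^{M(T)}$ will play the roles of $|V|$ and $|P|$.

Put $J=2^m$. A shape with at least $J$ nodes has a path of $m$ nodes starting at the root, and so has $M(T)\le1$. Let $\Lambda$ consist of 0 and, for each optimal $w$, the numbers $\lambda(w,3)$, $2\lambda(w,3)$ and $3\lambda(w,3)$. This is a finite subset of $[0,1)$. Let $\dist(x)$ be the distance from $x$ to $\Lambda$, and put $\Delta(T)=\sum_v\dist(x(v))$. Note that $\dist(x)\le x$.

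\begin{lemma}\label{lem:tree}
Suppose $\len(T)\ge E$ and $M(T)\ge\alpha$. Then $t\ge4$, both inequalities are equalities, $\Delta(T)=0$, and $\sum_vx(v)>M(T)$.
\end{lemma}

\begin{proof}
Deleting the nodes of depth 1 preserves $\len$ and does not decrease $M$. At least $m$ nodes remain, since $\len\ge m+1$. Fewer than $J$ remain, since $M\ge1$. By compactness, $\min\{\len-m,M\}$ attains a maximum $\alpha^*\ge\alpha$ over the shapes with $m$ to $J$ nodes. We study an arbitrary maximizer that has no node of depth 1.

\underline{Step 1: a random closed set.} Add childless \emph{tips} so that every node has exactly two children, and let $\nu$ be the number of tips. Suppose $w-1$ nodes have depth 0. As $M>0$, we have $w\in[m]$; as usual, $\delta=m+1-w$. Removing the nodes of depth 0 leaves $w$ trees, some of which may be single tips. In this forest, contract each maximal connected set of nodes of equal depth to a \emph{cluster}. Say that the cluster $v$ has $K_v\ge2$ children, has $\nu_v$ tips below it, and has length $y_v>0$. It consists of $K_v-1$ nodes. Then
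\[
\len=\nu-\sum_vy_v(\nu_v-1),
\]
and $M$ is the least value of $y(Q)$ over closed sets $Q$ of clusters with $\sum_{v\in Q}(K_v-1)\ge\delta$.

Every small perturbation of the $y_v$ yields a shape. At a local maximum of a minimum of finitely many affine functions, zero is a convex combination of the gradients of the functions attaining the minimum. The gradient of $\len$ has negative entries, and the gradients of the $y(Q)$ are nonzero indicator vectors, so both kinds take part. Thus $\len-m=M=\alpha^*$, and there are a number $\theta>0$ and a random set $Q$ attaining $M$ such that
\[
\Pr(v\in Q)=\theta(\nu_v-1)\quad\text{for every cluster }v.
\]
Taking the expectation of $y(Q)$ gives
\begin{equation}\label{eq:theta}
\alpha^*=\theta\sum_vy_v(\nu_v-1)=\theta(\nu-m-\alpha^*).
\end{equation}

\underline{Step 2: bounding $\theta$.} Call $v\in Q$ \emph{lowest} if none of its children is in $Q$. There are at least two lowest clusters, because a path has length less than $1\le\alpha^*$. By minimality, deleting a lowest cluster $v$ leaves at most $\delta-1$ nodes, so $\sum_{u\in Q}(K_u-1)\le\delta+K_v-2$. Consequently
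\[
\delta\ge\sum_{v\in Q}(K_v-1)-\frac12\sum_{v\text{ lowest}}(K_v-2).
\]
Some child of $v$ has at least $\nu_v/K_v$ tips at or below it, so $v$ is lowest with probability at most $\theta\nu_v(1-1/K_v)$. Take expectations and use $\sum_v(K_v-1)=\nu-w$ to get
\begin{equation}\label{eq:delta}
\frac\delta\theta\ge\sum_v\nu_v\frac{(K_v-1)(K_v+2)}{2K_v}-(\nu-w).
\end{equation}

Replace each cluster with $K$ children by a path of $K-1$ binary nodes, and attach the children to the $K$ vacant places in random order. The expected number of these nodes above a given child is $(1+2+\dots+(K-1)+(K-1))/K=(K-1)(K+2)/(2K)$. So the sum in~\eqref{eq:delta} is the expectation of $\sum_ug_u$, where $g_u$ counts the nodes above the tip $u$ in the resulting binary forest. We always have $\sum_u2^{-g_u}=w$. For integers $g$ and $h$,
\begin{equation}\label{eq:kraft}
g\ge h+1-2^{h-g},\quad\text{with equality exactly when }g\in\{h-1,h\}.
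\end{equation}
Summing over the tips shows that $\delta/\theta\ge\Phi(\nu)$, where $\Phi(\nu)=\max_{h\ge0}\,(h\nu-(2^h-1)w)$. Now~\eqref{eq:theta} gives
\[
\alpha^*\le\frac{\delta(\nu-m)}{\delta+\Phi(\nu)}.
\]
At $\nu=w2^h$ the right side equals $\alpha(w,h)$. Between $w2^h$ and $w2^{h+1}$ the function $\Phi$ is affine, so there the right side is a weighted average of $\alpha(w,h)$ and $\alpha(w,h+1)$ with positive weights.

Since $\alpha^*\ge\alpha$, Lemma~\ref{lem:numbers} forces $t\ge4$, $\alpha^*=\alpha$, $w$ optimal, $\nu=8w$, and $\delta/\theta=\Phi(8w)=17w$. The maximum defining $\Phi(8w)$ is attained at both $h=3$ and $h=4$. So~\eqref{eq:kraft} is tight for both, and $g_u=3$ for every tip and every outcome of the random orders. This rules out $K_v\ge3$. The forest therefore consists of $w$ complete binary trees with 7 nodes each.

\underline{Step 3: the lengths.} Let $\bar y_1,\bar y_2,\bar y_3$ be the average lengths in the three generations of this forest. By~\eqref{eq:theta}, $M=\sum_ib_i\bar y_i$ for $b=\frac\delta{17}(7,6,4)$.

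Consider any real triple $b'$ with sum $\delta$ that is close to $b$. By Lemma~\ref{lem:numbers}(3), it satisfies $w>b'_1>b'_2>b'_3>0$ and $b'_2>1$. It is a convex combination of integer triples $(k_1,k_2,k_3)$ with sum $\delta$, obtained by rounding each entry up or down. Each of these has $k_1\le w$, $k_2\le2k_1$ and $k_3\le2k_2$, so the forest has closed sets with $k_i$ nodes in generation $i$. By symmetry their average length is $\sum_ik_i\bar y_i$, which is therefore at least $M$. Hence $\sum_ib'_i\bar y_i\ge M$, with equality at $b'=b$. It follows that $\bar y_1=\bar y_2=\bar y_3=M/\delta$, and this number is $\lambda=\lambda(w,3)$.

The closed $\delta$-sets with any given generation sizes now have average length $M$, so each of them has length exactly $M$. Take a node $v$ and the root $u$ of another tree. Since $4\le\delta\le7(w-2)+1$, the path to $v$ extends to a closed $\delta$-set using only the other $w-2$ trees. Exchanging $v$ for $u$ shows that $y_v=y_u$. As $w\ge3$, all lengths in the forest equal $\lambda$.

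\underline{Step 4: the original shape.} Since $\alpha^*=\alpha$, deleting the nodes of depth 1 from $T$ gives a maximizer, which has the form just found. If any node was deleted, then one of them is a child of a node of depth $3\lambda$ and has length $1-3\lambda<\lambda$. As $\delta\ge4$, it lies in a closed set consisting of the $w-1$ nodes of depth 0, itself, and $\delta-1$ nodes of length $\lambda$. This gives $M(T)<\alpha$, a contradiction. So nothing was deleted, $\Delta(T)=0$, and $\sum_vx(v)=17w\lambda>\delta\lambda=M(T)$.
\end{proof}

To lose only a constant factor in the upper bound, we need a stable version of this lemma.

\begin{lemma}\label{lem:stable}
For every sufficiently small constant $\kappa>0$, every shape $T$ with $m$ to $J$ nodes, and every $\xi\in[0,m]$,
\begin{align}
\min\{\len(T)+\xi,\ m+M(T)-\xi\}&\le E-\kappa(\xi+\Delta(T)),\label{eq:stable1}\\
\min\{\len(T)-1+\xi,\ m+M(T)-\xi\}&\le E-\kappa.\label{eq:stable2}
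\end{align}
\end{lemma}

\begin{proof}
Suppose the left side of~\eqref{eq:stable1} is at least $E$. Multiply all depths by $1-\xi/M(T)$. The new shape has $M=M(T)-\xi\ge\alpha$ and $\len=\len(T)+\xi\mu$, where $\mu=\sum_vx(v)/M(T)\ge1$. So Lemma~\ref{lem:tree} applies to it. As scaling does not change $\mu$, we get $\mu>1$ and $\len(T)+\xi\mu=E$. Hence $\xi=0$, $\len(T)=E$ and $\Delta(T)=0$.

Thus the left side of~\eqref{eq:stable1} is at most $E$, with equality only if $\xi+\Delta(T)=0$, and the left side of~\eqref{eq:stable2} is always less than $E$. For each of the finitely many underlying trees, the depths and $\xi$ range over a polytope. Subdivide it into finitely many polytopes on which both left sides and $\Delta$ are affine. The two inequalities then need only be checked at finitely many vertices, where they hold for small $\kappa$.
\end{proof}

\section{The Upper Bound}\label{sect:upper}

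Let $A$ be an $n\times n$ matrix avoiding $X_t$, with $n$ large and indices $0,\dots,n-1$. We identify a row or column with the set of positions of its 1s. For a base $B\ge2$, to be chosen later, let $L$ be the least power of two with $B^L\ge n$, and put $H=\log L$. Write $\dig_s(d)$ for the digit of $d$ with weight $B^s$. Two distinct indices \emph{split at level $s$} if $s$ is the highest position in which their digits differ.

\subsection{Rulers}

Delete the first 1 of every row, and let $a^*$ be the column of the deleted 1 in row $a$. For $0\le\ell<L$, let $A^\ell$ consist of the remaining 1s $(a,d)$ for which $a^*$ and $d$ split at level $\ell$. Our goal is to show that $\|A^\ell\|_1=O(nL^E)$. We fix $\ell$, and from now on rows and columns are those of $A^\ell$.

A \emph{ruler} is an $m$-tuple $\sigma=(\sigma_1,\dots,\sigma_m)$ of integer-valued functions on the indices. Put $\sigma_0(d)=d$. The ruler \emph{fits} a set $N$ at $d$ if $N$ meets each of the $m$ intervals $[\sigma_j(d),\sigma_{j-1}(d))$.

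Let $G$ be a set of 1s. A \emph{row scheme} for $G$ assigns to each $(a,d)\in G$ a ruler that fits row $a$ at $d$. It has \emph{size} $f$ if it uses at most $f$ different rulers in all. It has \emph{overlap} $\rho$ if, for every $(a,c)\in G$, at most $\rho$ entries $(a,d)\in G$ have a ruler with $\sigma_m(d)\le c\le d$. Column schemes are defined symmetrically.

\begin{lemma}\label{lem:schemes}
If $G$ has a row scheme of size $f$ and overlap $\rho$, and a column scheme of size $f'$ and overlap $\rho'$, then
\[
|G|\le n\cdot\min\{Bf'\rho+f\rho',\ f'\rho+Bf\rho'\}.
\]
\end{lemma}

\begin{proof}
Let $(a,d)\in G$ have row ruler $\sigma$ and column ruler $\tau$. A \emph{row partner} is an entry $(a,c)\in G$ with column ruler $\tau$ and $c<\sigma_m(d)$. A \emph{column partner} is an entry $(b,d)\in G$ with row ruler $\sigma$ and $b<\tau_m(a)$.

Fix $a$ and $\tau$, and let $(a,c)$ be the leftmost entry of $G$ in row $a$ with column ruler $\tau$. Every such entry $(a,d)$ without a row partner has $\sigma_m(d)\le c\le d$. So at most $nf'\rho$ entries lack a row partner. Likewise, at most $nf\rho'$ lack a column partner.

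Suppose $(a,d)$ has both partners. Then $\sigma$ fits both rows $a$ and $b$ at $d$, which gives (R), and $\tau$ fits both columns $c$ and $d$ at $a$, which gives (C). The numbers $a^*,b^*,c,d$ agree above level $\ell$, with $\dig_\ell(a^*)<\dig_\ell(c)$ and $\dig_\ell(b^*)<\dig_\ell(d)$. So (F) holds in $A$ if $\dig_\ell(c)=\dig_\ell(d)$, and also if $\dig_\ell(b^*)=\dig_\ell(a^*)$.

We may add the first equality to the definition of a row partner, or the second to the definition of a column partner. Either choice multiplies the corresponding count by at most $B$, and afterwards no entry has both partners.
\end{proof}

This lemma is symmetric in rows and columns, and it is the only property of $A^\ell$ that we use.

We build rulers as follows. Let $\D$ be the complete binary tree with leaves $0,\dots,L-1$. Let $z'<z<d$, where $z$ and $z'$ split from $d$ at levels $s\le s'$. We define their \emph{separation} and, when it is finite, a function $\phi$ called their \emph{cut}.
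\begin{itemize}
\item If $s<s'$, the separation is the distance from the root of $\D$ to the lowest common ancestor of $s$ and $s'$. The cut is $\phi(u)=B^\mu\lfloor u/B^\mu\rfloor$, where $\mu$ is the first leaf in the right subtree of that ancestor.
\item If $s=s'$ and $\dig_s(z')<\dig_s(z)$, the separation is $H$. The cut is $\phi(u)=B^{s+1}\lfloor u/B^{s+1}\rfloor+\dig_s(z)B^s$.
\item Otherwise the separation is $\infty$.
\end{itemize}
In the finite cases $z'<\phi(d)\le z$. Each internal node of $\D$ carries one cut, and each leaf carries at most $B$. Decreasing $z'$ cannot increase the separation.

Now let $d>z_0>\dots>z_i$ be elements of a set $N$, with finite separation between $z_{r-1}$ and $z_r$ for each $r\in[i]$. Any $m$ of the $i$ cuts, taken in order, form a ruler that fits $N$ at $d$. The cuts also form a shape. Each branching node of the subtree of $\D$ spanned by the split levels carries exactly one of them, and the others lie at leaves of $\D$. Arrange the cuts by ancestry in $\D$, joining those at a common leaf into a path, and give a cut of separation $j$ the depth $j/H$.

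\subsection{The Cases $t=2$ and $t=3$}

When $\alpha=1$ we need one additional kind of scheme. Its construction does not depend on $B$.

\begin{lemma}\label{lem:small}
Let $t\le3$, and let $K$ be the least power of two with $K\ge\log n$. There is a constant $\eta\in(0,1)$ with the following property. After removing at most a tenth of the 1s of an $n\times n$ matrix, and at most $nK^{E-2\eta}$ further 1s, the rest have a row scheme of size $O(K/\log K)$ and overlap $K^{E-2\eta}$.
\end{lemma}

\begin{proof}
In this proof we work in base 2, so $\D$ has $K$ leaves and $H=\log K$. By Lemma~\ref{lem:tree} and compactness, there is $\gamma\in(0,1)$ such that every shape with at most $J$ nodes and $M>1-\gamma$ has $\len\le E-\gamma$. Put $\eta=\gamma/6$.

For an element $d$ of a row $N$, list all levels $s_0<s_1<\cdots$ at which smaller elements of $N$ split from $d$. Note that
\begin{equation}\label{eq:lists}
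\text{if $d'<d$ in $N$ split at level $s$, then $s$ is in the list of $d$ and not in that of $d'$.}
\end{equation}
A prefix $s_0,\dots,s_i$ of the list determines $i$ cuts and a shape $T$. The \emph{height} of a node $v$ is the positive integer $H(1-x(v))$. Call $v$ \emph{deep} if it has at least $m-1$ proper ancestors in $T$. Call the prefix \emph{finished} if $M(T)\le1-\gamma$ or the heights of the deep nodes sum to at least $\gamma H/4$. Prefixes with at most one term are unfinished.

We first count the possible unfinished prefixes. The nodes that are not deep form a shape with fewer than $J$ nodes and $M>1-\gamma$, so their heights sum to at most $(E-\gamma-1)H$. The heights of the deep nodes, in order, form a composition of an integer less than $\gamma H/4$. So there are $K^{\gamma/4}H^{O(1)}$ choices for the sequence of all heights. Given this sequence, there are $K$ choices for $s_0$, and at most $2^j$ choices for $s_r-s_{r-1}$ if the $r$th height is $j$. The total is at most $K^{E-\gamma/2}H^{O(1)}\le K^{E-2\eta}$.

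Remove each 1 whose entire list is unfinished. By~\eqref{eq:lists} this removes at most $K^{E-2\eta}$ per row. For every other $d$, take the shortest finished prefix $s_0,\dots,s_i$. Its ruler will consist of $m$ cuts of this prefix. Then any $c\in N$ with $\sigma_m(d)\le c\le d$ agrees with $d$ above level $s_{i-1}$. By~\eqref{eq:lists}, $c$ and the unfinished prefix $s_0,\dots,s_{i-1}$ determine $d$. This proves the overlap bound.

It remains to choose the rulers. If $M(T)\le1-\gamma$, use a closed set attaining $M(T)$. There are $H^{O(1)}$ choices for its shape, and a node of length $y$ has at most $K^y$ positions in $\D$ once its parent is placed. This accounts for $K^{1-\gamma}H^{O(1)}=O(K/H)$ rulers.

Otherwise the deep nodes have total height $\Sigma\ge\gamma H/4$. Each deep node forms a ruler with its $m-1$ nearest ancestors. Call it \emph{balanced} if the heights of these ancestors are at most $C$ times its own. A node is the $(m-1)$st ancestor of at most $J$ nodes. So the unbalanced deep nodes have total height at most $(J/C)(\Sigma+JH)$, which is at most $\Sigma/2$ for a large constant $C$.

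At most $K2^{-j}(Cj)^{m-1}$ different rulers can arise from balanced nodes of height $j$. Select each of them independently with probability $\min\{1,C'j/H\}$. Summing over $j$, the expected number selected is $O(K/H)$. The probability that none of the rulers available to a given 1 is selected is at most $e^{-C'\gamma/8}$, which is below $1/100$ for a large constant $C'$. By Markov's inequality, some selection of $O(K/H)$ rulers misses at most a tenth of the 1s. We remove the missed ones.
\end{proof}

\subsection{Signatures}

Fix $\kappa$ as in Lemma~\ref{lem:stable}, small enough that
\begin{equation}\label{eq:kappa}
2J\kappa\le\min\{1,\alpha-1\}\ \text{ if }t\ge4,\qquad\qquad 2J\kappa\le\eta/2\ \text{ if }t\le3.
\end{equation}
Put $\epsilon=\kappa/(10J^2)$ and $B=\lceil(\log n)^{\epsilon\dist(1)/2}\rceil$. Then
\[
L=\Theta(\log n/\log\log n)\qquad\text{and}\qquad B\le L^{\epsilon\dist(1)}\le L^\epsilon.
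\]
For an element $d$ of a row or column $N$, let $d[\rho]$ be its $\rho$th predecessor in $N$.

\begin{lemma}\label{lem:step}
Let $\rho\ge1$ and $R_0\ge\dots\ge R_H\ge2$ be integers. Say that $d\in N$ \emph{fails} if it has at least $\rho R_0$ predecessors and, for every $j\in\{0,\dots,H\}$, the separation of $d[\rho]$ and $d[\rho R_j]$ exceeds $j$. Then at most $2|N|\sum_jL2^{-j}/R_j$ elements fail.
\end{lemma}

\begin{proof}
An \emph{$s$-interval} is one of the form $[uB^s,(u+1)B^s)$ with $u$ an integer. The \emph{index} of an interval $I$ is the least $j$, if any, with $|I\cap N|\ge\rho R_j/2$.

Suppose $d$ fails and splits from $d[\rho]$ at level $s$. Charge $d$ to the $s$-interval $I$ containing $d[\rho]$. Since $d$ is one of the first $\rho$ elements of $N$ after $I$, no interval is charged more than $\rho$ times. The failure at $H$ means that $d[\rho R_H]\in I$. So $|I\cap N|>\rho(R_H-1)$, and $I$ has an index $j$.

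If $j\ge1$, the failure at $j-1$ means that $d[\rho R_{j-1}]$ splits from $d$ at a level below $s+L2^{-j}$. Thus, for $s'\ge s+L2^{-j}$, the $s'$-interval containing $I$ contains both of these elements, and has index less than $j$. It follows that each point lies in at most $L2^{-j}$ charged intervals of index $j$. This is also true for $j=0$, as there are only $L$ levels. So at most $2|N|L2^{-j}/(\rho R_j)$ intervals of index $j$ are charged.
\end{proof}

Let $\omega(j)=L^{\epsilon\dist(j/H)}$. We have $\omega(0)=1$ and $\omega(j+1)\le2\omega(j)$. Since $\Lambda$ is finite, $W=\sum_{j=0}^H1/\omega(j)$ is $O(1)$. In particular,
\begin{equation}\label{eq:sum}
\sum_TL^{-\epsilon\Delta(T)}=O(1),
\end{equation}
where $T$ ranges over the shapes with at most $J$ nodes whose depths are multiples of $1/H$.

Let $C$ be a large constant. For $d\in N$, start with $\rho_0=\Pi_0=1$. At stage $i=0,\dots,J-1$, put $R_j=\lceil C\,\Pi_i\,\omega(j)L2^{-j}\rceil$, which is nonincreasing in $j$, and proceed as follows.
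\begin{itemize}
\item If $d$ has fewer than $\rho_iR_0$ predecessors, stop and call $d$ \emph{exhausted at stage $i$}.
\item If $d$ fails with $\rho=\rho_i$, stop and \emph{discard} $d$.
\item Otherwise take the least $j$ for which $d[\rho_i]$ and $d[\rho_iR_j]$ have separation at most $j$. Put $\rho_{i+1}=\rho_iR_j$ and $\Pi_{i+1}=\Pi_i\,\omega(j)$.
\end{itemize}
In the last case the separation is exactly $j$: if it were $j'<j$, then $j'$ would qualify too, because $R_{j'}\ge R_j$.

For each sequence of choices made before stage $i$, Lemma~\ref{lem:step} shows that at most $2|N|W/(C\Pi_i)$ elements are discarded at stage $i$. Summing over sequences and stages gives at most $(2|N|/C)\sum_{i=1}^JW^i$. We fix $C$ so that this is at most $|N|/10$.

Let $T_i$ be the shape determined by $d>d[\rho_0]>\dots>d[\rho_i]$, where $T_0$ is the empty shape, with $\len(T_0)=1$. The sequence $T_0,T_1,\dots$ is the \emph{signature} of $d$ in $N$. Every 1 thus has a row signature and a column signature.

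\begin{lemma}\label{lem:signature}
Let $T$ be a shape with $i\le J$ nodes, and let $G$ be a set of 1s whose row signatures have $T_i=T$.
\begin{enumerate}
\item Only $O(nL^{\len(T)+J\epsilon\Delta(T)})$ entries of $G$ are exhausted in their row at stage $i$.
\item If $i\ge m$, then $G$ has a row scheme of size $O(L^{M(T)+\epsilon\Delta(T)})$ and overlap $O(L^{\len(T)-1+J\epsilon\Delta(T)})$.
\end{enumerate}
The same holds for columns.
\end{lemma}

\begin{proof}
By construction, $\Pi_i=L^{\epsilon\Delta(T)}$ and $\rho_i=O(L^{\len(T)-1}\,\Pi_i^{\,i})$.

\underline{Part 1.} Here $i<J$, and an exhausted entry is among the first $\rho_iR_0=O(\rho_i\Pi_iL)$ in its row.

\underline{Part 2.} Fix a closed set $Q$ attaining $M(T)$, and give each entry the ruler formed by its cuts at the nodes of $Q$. Then $\sigma_m(d)>d[\rho_i]$, which gives the overlap bound. Placing the nodes of $Q$ in $\D$ from the top down, we have at most $L^{y_v}$ choices for the node $v$. A node of depth 1 has at most $B\le L^{\epsilon\dist(1)}$ further choices for its cut. This gives the size bound.
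\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound, use the construction of Section~\ref{sect:construction} with parameter $\lfloor c\log n/\log\log n\rfloor$, where the constant $c>0$ is small enough that $n_0\le n$. Place $\lfloor n/n_0\rfloor$ copies of $A_t$ along the diagonal of an $n\times n$ matrix. The graph of $X_t$ is connected, so this matrix avoids $X_t$ by Lemma~\ref{lem:avoids}. It has the required weight by Lemma~\ref{lem:density}.

For the upper bound, we have $\|A\|_1\le n+\sum_\ell\|A^\ell\|_1$, so it suffices to prove $\|A^\ell\|_1=O(nL^E)$. Set aside the 1s that are discarded in their row or column; there are at most $\frac15\|A^\ell\|_1$ of them. A shape with fewer than $m$ nodes has $\len\le m\le E-1$. So by Lemma~\ref{lem:signature}(1) and~\eqref{eq:sum}, only $O(nL^E)$ entries are exhausted in their row or column at a stage before $m$.

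Each remaining 1 has a row signature $S_0,S_1,\dots$ and a column signature $T_0,T_1,\dots$, both of which reach index $m$. Let $\xi$ and $\xi'$ be the sums of the depths in $S_m$ and $T_m$. We count the entries with $\xi\le\xi'$; the others are counted symmetrically. We have $\len(S_m)-1=m-\xi$, and both $M(S_m)$ and $\Delta(S_m)$ are at most $\xi$. So the entries with a given $S_m$ have a row scheme with
\begin{equation}\label{eq:rowscheme}
f=O(L^{\xi+\epsilon\xi}),\qquad\rho=O(L^{m-\xi+J\epsilon\xi}).
\end{equation}
For each index $i\ge m$ of the column signature, put $D_i=\xi+\Delta(T_i)\le2J$. Call $i$ \emph{cheap} if $m+M(T_i)-\xi\le E-\kappa D_i$. By~\eqref{eq:stable1},
\begin{equation}\label{eq:notcheap}
\len(T_i)+\xi\le E-\kappa D_i\qquad\text{whenever $i$ is not cheap.}
\end{equation}

\underline{Case 1: some index is cheap.} Let $i$ be the least one. We claim that
\[
\len(T_i)-1+\xi\le E-\kappa D_i.
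\]
If $i=m$, the left side is $m-\xi'+\xi\le E-1$, and $\kappa D_i\le1$. If $i>m$, let $x$ be the depth of the $i$th cut. Then $\len(T_i)-1=\len(T_{i-1})-x$ and $D_i\le D_{i-1}+x$, so the claim follows from~\eqref{eq:notcheap} for $i-1$.

Group these entries by the pair $(S_m,T_i)$. Use the row scheme~\eqref{eq:rowscheme} and the column scheme of Lemma~\ref{lem:signature}(2). For each group,
\[
f'\rho=O\bigl(L^{m+M(T_i)-\xi+J\epsilon D_i}\bigr),\qquad
f\rho'=O\bigl(L^{\len(T_i)-1+\xi+J\epsilon D_i}\bigr).
\]
By cheapness and the claim, both exponents are at most $E-\epsilon D_i$. By~\eqref{eq:stable2}, one of them is at most $E-\kappa+J\epsilon D_i\le E-\epsilon D_i-\epsilon$, so that term can absorb a factor $B$. By Lemma~\ref{lem:schemes}, the group has $O(nL^{E-\epsilon D_i})$ entries. Since $D_i\ge\Delta(S_m)+\Delta(T_i)$, the groups have total size $O(nL^E)$ by~\eqref{eq:sum}.

\underline{Case 2: no index is cheap, and the entry is exhausted in its column.} Say this happens at stage $i$. By~\eqref{eq:notcheap}, $\len(T_i)\le E-\kappa\Delta(T_i)$. Lemma~\ref{lem:signature}(1) gives $O(nL^{E-\epsilon\Delta(T_i)})$ such entries for each $T_i$, and so $O(nL^E)$ in all.

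\underline{Case 3: no index is cheap, and the column signature reaches $T_J$.} Since $M(T_J)\le1$ and $J$ is not cheap, $1-\xi>\alpha-2J\kappa$. By~\eqref{eq:kappa} this is impossible for $t\ge4$. For $t\le3$ it implies $\xi<\eta/2$. Apply Lemma~\ref{lem:small} to the columns of $A^\ell$. After removing at most $\frac1{10}\|A^\ell\|_1+O(nL^E)$ entries, we have a column scheme with $f'=O(L)$ and $\rho'=O(L^{E-\eta})$. Group the entries by $S_m$. By~\eqref{eq:rowscheme}, Lemma~\ref{lem:schemes} and $E=m+1$, each group has size at most
\[
n(f'\rho+Bf\rho')=O\bigl(nL^{E-\xi+J\epsilon\xi}+nL^{E-\eta+\xi+\epsilon\xi+\epsilon}\bigr)=O(nL^{E-\epsilon\xi}).
\]
By~\eqref{eq:sum}, these sizes again sum to $O(nL^E)$.

Adding the symmetric count for $\xi>\xi'$, we obtain $\|A^\ell\|_1\le\frac25\|A^\ell\|_1+O(nL^E)$. Hence $\|A^\ell\|_1=O(nL^E)$ and $\|A\|_1=O(nL^{E+1})$.
\end{proof}

\section{Conclusion and Open Problems}\label{sect:conclusion}

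Theorem~\ref{thm:main} adds infinitely many growth rates to those known to be realized by a single pattern. It leaves several natural questions.

\begin{description}
\item[Possible Exponents.] For which real numbers $e$ is there a pattern $P$ with $\Ex(P,n)=n(\log n)^{e+o(1)}$? The exponents $e_t$ are rational because they come from finitely many linear programs. We do not know whether an irrational exponent can occur, or whether the possible exponents have a finite accumulation point.
\item[Small Patterns.] Our smallest example with a fractional exponent is $X_4$, which has sixteen 1s. What is the least weight of such a pattern? Can the exponent lie strictly between 1 and 2?
\end{description}

\end{document}
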